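\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the persistence of critical points under $C^1$ perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ortega and Ure\~na proved that a nondegenerate compact manifold $M$ of critical points in a Hilbert space leaves at least $1+\cl(M)$ critical points after a $C^1$-small perturbation with compact gradient, even if the functional is strongly indefinite. We give a short proof of this theorem. It uses one gradient flow in one finite-dimensional subspace, together with the Thom isomorphism.
\end{abstract}

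\section{Introduction}

Consider a $C^2$ functional $\Phi_*$ on an open subset $\Omega$ of a real Hilbert space $X$, and a compact, connected\footnote{Connectedness is no restriction: otherwise one works with a component of maximal cuplength.} $C^1$-submanifold $M\subset\Omega$ without boundary. Suppose that $M$ is critical,
\begin{equation*}
\nabla\Phi_*(m)=0\,,\qquad m\in M\,,\tag*{{\bf [C]}}
\end{equation*}
and nondegenerate,
\begin{equation*}
\ker\hess\Phi_*(m)=T_mM\,,\qquad m\in M\,.\tag*{{\bf [ND]}}
\end{equation*}
How many critical points must a functional $\Phi$ have if its gradient is uniformly close to that of $\Phi_*$?

\medbreak

When the second derivatives are also close, the implicit function theorem turns this into a question about a function on $M$; see, e.g., \cite{ACE}. For $C^1$ perturbations that reduction is not available. The finite-dimensional case is due to Weinstein \cite{wei}, and Chang \cite{cha} treated Hessians of finite index. An example of Reeken \cite{ree} shows that in infinite dimensions some compactness is indispensable. The theorem which concerns us allows infinite index and coindex, as required by Hamiltonian systems. It was obtained by Ortega and Ure\~na \cite{OU}, to whom we refer for a fuller history.

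\medbreak

Related cuplength estimates have been derived from the Conley index by Floer \cite{flo} and, for locally Lipschitz gradients in Hilbert spaces, by Starostka and Waterstraat \cite{SW}. Albers and Hein \cite{AH} use Morse cohomology to treat smooth perturbations, under a compactness assumption on gradient trajectories.

\medbreak

The proof in \cite{OU} builds on the work of Szulkin \cite{szu}. It regularizes the spectral bundles of the Hessian, constructs a tubular neighborhood with a saddle structure, and runs a minimax scheme for an infinite-dimensional relative category. This category is then estimated through a sequence of finite-dimensional subbundles. The reason given there for not approximating the functional itself is that different critical points may merge in the limit. A known remedy for this is the limit relative category of Fournier, Lupo, Ramos and Willem \cite{FLRW}, which again requires a minimax theory.

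\medbreak

In the argument below no limit is taken. Assuming that $\Phi$ has only $k$ critical points near $M$, we first surround them by small balls, and only afterwards choose a smooth finite-dimensional approximation $f$ of $\Phi$. The critical points of $f$ may be many, but they are never counted. What matters is that a gradient line of $f$ which has moved well away from one of the balls cannot come back to it. We let the negative disk bundle of the approximate Hessian flow downwards, and sort its points according to the balls they visit. This gives a covering by $k+1$ open sets, and a cup product shows that $k>\cl(M)$. We need no tubular neighborhood, differentiable bundle, deformation lemma, minimax value or index theory.

\medbreak

The ingredients have earlier sources. Covering a space by means of a gradient flow is a classical route to the Lusternik--Schnirelmann theorem, see Bott \cite{bot} and Weber \cite{web}. The no-return property is akin to that of the neighborhoods of Gromoll and Meyer \cite{GM} and of the gradient-convex neighborhoods in \cite[Appendix B]{far}. The Thom class of a finite-dimensional negative bundle is also the source of the cuplength in \cite{OU}. Our contribution is to combine these ideas so that a single approximation suffices.

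\medbreak

The paper is arranged as follows. The theorem is stated in Section \ref{main}. Sections \ref{norm}--\ref{taylor} contain some normalizations and the choice of the size of the perturbation. The approximation is constructed in Section \ref{fin} and the covering in Section \ref{cov}, and Section \ref{cup} concludes the proof. One elementary fact about submanifolds, Proposition \ref{retr}, is proved in the Appendix (Section \ref{app}).

\section{The main result}\label{main}

Let $L:X\to X$ be a bounded selfadjoint Fredholm operator. We deal with functionals
\begin{equation}\label{form}
\Phi(x)=\frac12\langle Lx,x\rangle+\Psi(x)\,,\qquad x\in\Omega\,,
\end{equation}
where $\Psi\in C^1(\Omega)$ has {\em compact gradient}. This means that $\nabla\Psi(C)$ is relatively compact whenever $C\subset\Omega$ is bounded and closed in $X$.

\medbreak

Cohomology is singular, with coefficients in $\mathbb Z_2$. The {\em cuplength} $\cl(M)$ is the largest number of classes of positive degree in $H^*(M)$ having a nonzero product. It is $0$ if $M$ is a point.

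\begin{theorem}[Ortega--Ure\~na {\cite[Theorem 2.1]{OU}}]\label{th}
Let $\Phi_*$ have the form \eqref{form}, with $\Psi_*\in C^2(\Omega)$ of compact gradient, and let $M$ satisfy {\bf [C]} and {\bf [ND]}. Then there exists $\epsilon>0$ with the following property. If $\Psi\in C^1(\Omega)$ has compact gradient and
\begin{equation}\label{close}
\|\nabla\Psi(x)-\nabla\Psi_*(x)\|<\epsilon\,,\qquad x\in\Omega\,,
\end{equation}
then the functional $\Phi$ given by \eqref{form} has at least $1+\cl(M)$ critical points in $\Omega$.
\end{theorem}

In \cite{OU} the space $X$ is assumed to be separable. We shall not need this.

\section{Preparing the proof I: three normalizations}\label{norm}

We write $\Pi_V$ for the orthogonal projection onto a closed subspace $V$. A selfadjoint Fredholm operator $A$ maps $(\ker A)^\bot$ isomorphically onto itself, and so $A+\Pi_{\ker A}$ is invertible. For $m\in M$ and $x\in X$ we set
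\begin{gather*}
K_m:=\hess\Psi_*(m)\,,\qquad A_m:=L+K_m\,,\\
q_m(x):=\tfrac12\langle A_mx,x\rangle\,,\qquad d(x):=\dist(x,M)\,.
\end{gather*}
On the unit ball, $K_m$ is the uniform limit as $t\to0$ of the maps $x\mapsto t^{-1}\big(\nabla\Psi_*(m+tx)-\nabla\Psi_*(m)\big)$, which have relatively compact images. Hence $K_m$ is compact and $A_m$ is Fredholm. We claim that it suffices to prove the theorem under the following conditions:
\begin{enumerate}
\item[{\bf [N1]}] Every finite subset of $X$ lies in a finite-dimensional subspace $Y$ with $L(Y)\subset Y$.
\item[{\bf [N2]}] $\|A_mx\|\geq5\|x\|$ whenever $m\in M$ and $x\perp T_mM$.
\item[{\bf [N3]}] $\Phi_*=0$ on $M$.
\end{enumerate}

For {\bf [N1]} we change the scalar product, a known device which is also used in \cite[Section 4]{OU}. The operator $G:=|L+\Pi_{\ker L}|$ is positive and invertible, commutes with $L$, and satisfies $G^2L=L^3$. Passing to the equivalent scalar product $\langle Gx,y\rangle$ multiplies $L$, the gradients and the Hessians by $G^{-1}$. The hypotheses are preserved, and $\epsilon$ is affected only by a constant factor. The new operator $L$ satisfies $L^3=L$, so the span of $F\cup L(F)\cup L^2(F)$ is invariant for every finite set $F$.

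\medbreak

Next, the operators $A_m+\Pi_{T_mM}$ are invertible by {\bf [ND]}, and they depend continuously on $m$. Since $M$ is compact their inverses are uniformly bounded. This gives {\bf [N2]} with some positive number in the place of $5$, and it remains to multiply $L$ and all the functionals by a constant, which does not affect {\bf [N1]}. Finally, $\Phi_*$ is constant on $M$ by {\bf [C]}, and we subtract this constant from $\Psi_*$.

\section{Preparing the proof II: the choice of $\epsilon$}\label{taylor}

The following fact, proved in the Appendix, takes the place of a tubular neighborhood.

\begin{prop}\label{retr}
There are an open set $O\supset M$, a constant $\lambda\geq1$ and a continuous map $\pi:O\to M$ such that $\|x-\pi(x)\|\leq\lambda\, d(x)$ for all $x\in O$.
\end{prop}

In particular $\pi$ is the identity on $M$. For $r>0$ put
$$R:=4\lambda r\,,\qquad W:=\{x\in X:d(x)\leq4r\}\,.$$
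Using the compactness of $M$, we fix $r$ so small that $W\subset O$ and
\begin{equation}\label{hess}
x\in\Omega\,,\quad\|\hess\Phi_*(x)-A_m\|\leq\frac1{32\lambda^2}\qquad\text{if }m\in M,\ \|x-m\|\leq R\,.
\end{equation}
The set $W$ is closed, bounded and contained in $\Omega$. Let $\ell$ be such that any two points of $M$ are joined in $M$ by a piecewise $C^1$ path of length at most $\ell$. We shall prove the theorem with
$$\epsilon:=\min\Big\{r,\ \frac{r^2}{4(\ell+R)}\Big\}\,.$$
From now on $\Psi$ is a fixed function with compact gradient satisfying \eqref{close}. After adding a constant we may assume that $\Phi$ vanishes at some point $m_0\in M$.

\begin{lemma}\label{est}
The functional $\Phi$ has the following properties:
\begin{enumerate}
\item[(i)] $|\Phi(x)-q_m(x-m)|\leq r^2/2$ if $m\in M$ and $\|x-m\|\leq R$;
\item[(ii)] $\|\nabla\Phi(x)\|\geq3r$ if $r\leq d(x)\leq4r$;
\item[(iii)] $\|\nabla\Phi\|$ is bounded away from zero on every closed subset of $W$ which contains no critical point.
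\end{enumerate}
\end{lemma}

\begin{proof}
For $\|x-m\|\leq R$, Taylor's formula and \eqref{hess} give
$$|\Phi_*(x)-q_m(x-m)|\leq\frac{r^2}4\,,\qquad\|\nabla\Phi_*(x)-A_m(x-m)\|\leq\|x-m\|\,.$$
Integrating \eqref{close} from $m_0$ to $m$ within $M$, and then along the segment from $m$ to $x$, we get $|\Phi(x)-\Phi_*(x)|\leq\epsilon(\ell+R)\leq r^2/4$. This proves {\em (i)}.

Given $x\in W$, let $m$ be a point of $M$ nearest to $x$. Then $x-m\perp T_mM$, so that $\|\nabla\Phi_*(x)\|\geq4d(x)$ by {\bf [N2]}. Since $\epsilon\leq r$, we obtain {\em (ii)}.

Finally, if $x_n\in W$ and $\nabla\Phi(x_n)\to0$, then
$$(L+\Pi_{\ker L})x_n=\nabla\Phi(x_n)-\nabla\Psi(x_n)+\Pi_{\ker L}x_n$$
has a convergent subsequence. Hence so does $x_n$, and the limit is a critical point. This proves {\em (iii)}.
\end{proof}

\section{From infinite to finite dimensions}\label{fin}

The next lemma provides a smooth approximation of $\Phi$, together with its negative directions along $M$. Notice that in {\em (i)} the gradient of $f$ is compared with the full gradient of $\Phi$ in $X$.

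\begin{lemma}\label{approx}
For every $\delta>0$ there are a finite-dimensional subspace $Y\subset X$, a function $f\in C^\infty(Y)$, and subspaces $E_m\subset Y$ whose projections $Q_m:=\Pi_{E_m}$ depend continuously on $m\in M$, such that, with $P:=\Pi_Y$ and $N:=W\cap Y$:
\begin{enumerate}
\item[(i)] $|f-\Phi|\leq\delta$ and $\|\nabla f-\nabla\Phi\|\leq\delta$ on $N$, and $\|m-Pm\|\leq r$ on $M$;
\item[(ii)] $f(Pm+v)<r^2-2\|v\|^2$ if $m\in M$, $v\in E_m$ and $\|v\|\leq r$;
\item[(iii)] $Q_m(x-m)\neq0$ if $m\in M$, $x\in N$, $\|x-m\|\leq R$ and $f(x)<-r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda:=\max_{m\in M}\|A_m\|$. We may decrease $\delta$ so that $\delta\leq\min\{1,r\}$ and
\begin{equation}\label{small}
(1+\Lambda R+R^2)\,\delta<r^2/2\,.
\end{equation}
The compact operators $K_m$ depend continuously on $m$, and therefore the set
$$C:=M\cup\nabla\Psi(W)\cup\{K_mx:m\in M,\ \|x\|\leq1\}$$
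is relatively compact. By {\bf [N1]} there is a finite-dimensional subspace $Y$ with $L(Y)\subset Y$ which contains a $\delta/2$-net of $C$. Thus $\|c-Pc\|\leq\delta/2$ for all $c\in C$. In particular, $\|m-Pm\|\leq\delta\leq r$ on $M$ and
$$\|\nabla\Phi(x)-P\nabla\Phi(x)\|=\|(\id-P)\nabla\Psi(x)\|\leq\delta/2\,,\qquad x\in N\,.$$
Now $P\nabla\Phi$ is the gradient of the restriction of $\Phi$ to $\Omega\cap Y$, and $N$ is a compact subset of $\Omega\cap Y$. Cutting off and mollifying this restriction we find $f\in C^\infty(Y)$ satisfying {\em (i)}.

\medbreak

Consider the symmetric operator $\widehat A_m:=PA_m|_Y$ on $Y$. If $\widehat A_my=\beta y$ with $\|y\|=1$, then
$$\|A_my-\beta y\|=\|(\id-P)K_my\|\leq\delta\,.$$
As $A_m$ is selfadjoint, $\beta$ lies within $\delta$ of its spectrum. By {\bf [ND]} and {\bf [N2]} this spectrum does not meet $]-5,0[$. Consequently,
$$\beta\leq-4\qquad\text{or}\qquad\beta\geq-\delta\,.$$
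Let $E_m$ be the sum of the eigenspaces of $\widehat A_m$ with $\beta\leq-4$. Then $Q_m=\varphi(\widehat A_m)P$, where $\varphi$ is any continuous function equal to $1$ on $]-\infty,-4]$ and to $0$ on $[-1,+\infty[$. Hence $Q_m$ is continuous in $m$.

\medbreak

Let $x\in N$ and $m\in M$ satisfy $\|x-m\|\leq R$, and put $y:=P(x-m)=x-Pm$. Then $\|y\|\leq R$ and $\|y-(x-m)\|\leq\delta$, so that $|q_m(y)-q_m(x-m)|\leq\Lambda R\delta$. Together with Lemma \ref{est}{\em (i)} and \eqref{small} this yields
\begin{equation}\label{quad}
|f(x)-q_m(y)|\leq\frac{r^2}2+(1+\Lambda R)\delta<r^2-R^2\delta\,.
\end{equation}
In the situation of {\em (ii)} the point $x=Pm+v$ satisfies $\|x-m\|\leq2r$, and $y=v$. Since $q_m(v)\leq-2\|v\|^2$, the assertion follows from \eqref{quad}. As for {\em (iii)}, if $Q_m(x-m)=0$ then $y\in Y$ is orthogonal to $E_m$. Thus $q_m(y)\geq-R^2\delta$, and \eqref{quad} gives $f(x)>-r^2$.
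\end{proof}

\section{Covering the negative disk bundle}\label{cov}

We may assume that $\Phi$ has finitely many critical points in $W$, say $z_1,\ldots,z_k$, where for the moment $k=0$ is allowed. Our goal is to show that $k>\cl(M)$. By Lemma \ref{est}{\em (ii)} we have $d(z_i)<r$. Using Lemma \ref{est}{\em (iii)} and the continuity of $\Phi$, we choose four positive numbers in the following order:
\begin{itemize}
\item $s<r$, such that the closed balls of radius $2s$ centered at the points $z_i$ are pairwise disjoint (they are contained in $W$);
\item $\mu<r$, such that $\|\nabla\Phi(x)\|\geq2\mu$ if $s\leq\|x-z_i\|\leq2s$ for some $i$;
\item $\sigma<s$, such that $|\Phi-\Phi(z_i)|<\mu s/4$ on each ball $B_i:=\{x:\|x-z_i\|<\sigma\}$;
\item $\delta<\min\{\mu,\mu s/4\}$, such that $\|\nabla\Phi\|\geq2\delta$ on $W\setminus(B_1\cup\ldots\cup B_k)$.
\end{itemize}
We now apply Lemma \ref{approx} with this $\delta$. For $x,x'\in N$ we obtain
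\begin{align}
\|\nabla f(x)\|&\geq2r&&\text{if }2r\leq d(x)\leq3r\,,\label{g1}\\
\|\nabla f(x)\|&\geq\delta&&\text{if }x\notin B_1\cup\ldots\cup B_k\,,\label{g2}\\
\|\nabla f(x)\|&\geq\mu&&\text{if }s\leq\|x-z_i\|\leq2s\,,\label{g3}\\
|f(x)-f(x')|&<\mu s&&\text{if }x,x'\in B_i\,.\label{g4}
\end{align}

Since the projections $Q_m$ are continuous, $E:=\{(m,v):m\in M,\ v\in E_m\}$ is a topological vector bundle of finite rank, with projection $p(m,v):=m$. Its disk and sphere bundles of radius $r$ are
$$D:=\{(m,v)\in E:\|v\|\leq r\}\,,\qquad S:=\{(m,v)\in E:\|v\|=r\}\,.$$

Pick a Lipschitz function $\chi:Y\to[0,1]$ which equals $1$ where $d\leq3r$ and vanishes where $d\geq4r$. For $e=(m,v)\in D$ and $t\geq0$, let $x(t,e)$ be the solution of
$$\dot x=-\chi(x)\nabla f(x)\,,\qquad x(0)=Pm+v\,.$$
The vector field is Lipschitz on $Y$ and vanishes outside the compact set $N$. Thus the solution exists for all $t\geq0$, stays in $N$, and is continuous in $(t,e)$. Along it,
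\begin{equation}\label{drop}
\frac{d}{dt}f(x)=-\chi(x)\|\nabla f(x)\|^2=-\|\nabla f(x)\|\,\|\dot x\|\,.
\end{equation}
We prolong this path backwards to $m$ along a segment, whose length is at most $2r$:
$$x(t,e):=-tm+(1+t)(Pm+v)\,,\qquad-1\leq t\leq0\,.$$
With $T:=2r^2/\delta^2$, we have defined a continuous map $x:[-1,T]\times D\to W$ such that $x(-1,e)=p(e)$. Consider the following open subsets of $D$:
\begin{align*}
U_0&:=\{e\in D:f(x(T,e))<-r^2\}\,,\\
U_i&:=\{e\in D:x(t,e)\in B_i\text{ for some }t\in[0,T]\}\,,\qquad1\leq i\leq k\,.
\end{align*}

\begin{lemma}\label{cover}
One has $D=U_0\cup U_1\cup\ldots\cup U_k$. For $1\leq i\leq k$, the map $p:U_i\to M$ is homotopic to a constant.
\end{lemma}

\begin{proof}
Let $e\in D\setminus(U_1\cup\ldots\cup U_k)$. At time $0$ we have $d\leq2r$ and, by Lemma \ref{approx}{\em (ii)}, $f<r^2$. If the solution reaches $d=3r$ during $[0,T]$, it contains an arc of length at least $r$ in the region $2r\leq d\leq3r$. Then $f$ decreases by at least $2r^2$, by \eqref{g1} and \eqref{drop}. Otherwise $\chi=1$ along the solution, and $f$ decreases by at least $\delta^2T=2r^2$, by \eqref{g2} and \eqref{drop}. In both cases $e\in U_0$.

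\medbreak

Now fix $i\geq1$. {\em Between two visits to $B_i$, a solution stays within distance $2s$ of $z_i$.} Indeed, otherwise it would run through an arc of length at least $s$ in the shell $s\leq\|x-z_i\|\leq2s$. By \eqref{g3} and \eqref{drop}, $f$ would decrease by at least $\mu s$ between the two visits, contradicting \eqref{g4}.

For $e\in U_i$ define the mean visiting time
$$\tau(e):=\frac{\int_0^Tt\,w(t,e)\,dt}{\int_0^Tw(t,e)\,dt}\,,\qquad w(t,e):=\max\{0,\ \sigma-\|x(t,e)-z_i\|\}\,.$$
The denominator is positive, so $\tau$ is continuous on $U_i$. The weight $w$ is positive exactly at the times of visit to $B_i$, so there are two such times with $t_1\leq\tau(e)\leq t_2$. It follows that $\|x(\tau(e),e)-z_i\|\leq2s$.

Moving the time linearly from $-1$ to $\tau(e)$ deforms $p|_{U_i}$, within $W$, to a map with values in the closed ball of radius $2s$ around $z_i$. This ball is convex and lies in $W$, so the deformation can be continued to the constant $z_i$. Composing with $\pi$ gives the required homotopy in $M$.
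\end{proof}

\section{From the covering to the cuplength}\label{cup}

It remains to understand $U_0$. Let $E^\times:=\{(m,v)\in E:v\neq0\}$, and let $\iota:(D,S)\to(E,E^\times)$ be the inclusion.

\begin{lemma}\label{low}
One has $S\subset U_0$, and $\iota$ is homotopic, as a map of pairs, to a map $\Gamma$ such that $\Gamma(U_0)\subset E^\times$.
\end{lemma}

\begin{proof}
By Lemma \ref{approx}{\em (ii)} and \eqref{drop},
\begin{equation}\label{sphere}
f(x(t,e))<-r^2\,,\qquad e\in S,\ t\geq0\,,
\end{equation}
and so $S\subset U_0$. For $t\in[-1,T]$ and $e\in D$ we put
$$m_t:=\pi(x(t,e))\in M\,,\qquad x_t:=x(\max\{t,0\},e)\in N\,,$$
and define a homotopy $\Gamma_t:D\to E$ by
$$\Gamma_t(e):=\big(m_t,\ Q_{m_t}(x_t-m_t)\big)\,.$$
As $Pm-m\perp Y$, we have $\Gamma_{-1}(m,v)=(m,Q_m(Pm+v-m))=(m,v)$. Proposition \ref{retr} shows that $\|x_t-m_t\|$ is at most $2r+2\lambda r$ for $t\leq0$, and at most $4\lambda r$ for $t\geq0$. In either case it does not exceed $R$. Therefore, by Lemma \ref{approx}{\em (iii)}, $\Gamma_t(e)\in E^\times$ whenever $f(x_t)<-r^2$. This holds for all $t$ if $e\in S$, by \eqref{sphere}, and for $t=T$ if $e\in U_0$. We take $\Gamma:=\Gamma_T$.
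\end{proof}

We recall Thom's isomorphism theorem with $\mathbb Z_2$ coefficients \cite[\S 10]{MS}: {\em if $p:E\to M$ is a real vector bundle of rank $n$, there is a class $u\in H^n(E,E^\times)$ such that $\alpha\mapsto p^*\alpha\smile u$ is an isomorphism from $H^j(M)$ onto $H^{j+n}(E,E^\times)$ for every $j$.} For $n=0$ this is trivial, with $u=1$. The inclusions $D\subset E$ and $S\subset E^\times$ are homotopy equivalences, and so
\begin{equation}\label{thom}
H^j(M)\to H^{j+n}(D,S)\,,\qquad\alpha\mapsto p^*\alpha\smile\iota^*u\,,
\end{equation}
is an isomorphism too.

\begin{proof}[Proof of Theorem \ref{th}]
By Lemma \ref{low}, $\iota^*u$ is the restriction to $(D,S)$ of the class $\gamma_0:=\Gamma^*u\in H^n(D,U_0)$. Let $\alpha_1,\ldots,\alpha_k\in H^*(M)$ be any classes of positive degree. By Lemma \ref{cover}, $p^*\alpha_i\in H^*(D)$ vanishes on $U_i$, so it is the image of some $\gamma_i\in H^*(D,U_i)$. The sets $U_i$ being open, the relative cup product is defined, and
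$$\gamma_1\smile\ldots\smile\gamma_k\smile\gamma_0\in H^*(D,U_0\cup\ldots\cup U_k)=H^*(D,D)=0\,.$$
Restricting to $(D,S)$ we get $p^*(\alpha_1\smile\ldots\smile\alpha_k)\smile\iota^*u=0$. By \eqref{thom},
$$\alpha_1\smile\ldots\smile\alpha_k=0\,.$$
For $k=0$ this would read $1=0$ in $H^0(M)$, which is false. Hence $k\geq1$, and every product of $k$ classes of positive degree vanishes. That is, $k\geq1+\cl(M)$.
\end{proof}

\section{Appendix}\label{app}

\begin{proof}[Proof of Proposition \ref{retr}]
This fact is well known, and we obtain it by composing local retractions. Let $a\in M$. By the inverse function theorem, $\Pi_{T_aM}$ maps a neighborhood of $a$ in $M$ diffeomorphically onto an open subset of $T_aM$. Let $g$ be the inverse, which is of class $C^1$. On a small open ball of $X$ centered at $a$, the map $\rho:=g\circ\Pi_{T_aM}$ is defined and Lipschitz, takes values in $M$, and fixes the points of $M$. Choose a Lipschitz function $\theta:X\to[0,1]$ which equals $1$ on an open neighborhood $V$ of $a$ and vanishes outside a smaller concentric ball. Then
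$$h(x):=x+\theta(x)(\rho(x)-x)\,,$$
extended by the identity, is a Lipschitz map $X\to X$ which fixes $M$ pointwise and sends $V$ into $M$.

\medbreak

Cover $M$ by finitely many such sets $V_1,\ldots,V_J$, with associated maps $h_1,\ldots,h_J$. Put $\pi_0:=\id$ and $\pi_j:=h_j\circ\pi_{j-1}$, and define
$$\pi:=\pi_J\,,\qquad O:=\bigcup_{j=1}^J\pi_{j-1}^{-1}(V_j)\,.$$
The set $O$ is open and contains $M$. If $\pi_{j-1}(x)\in V_j$ then $\pi_j(x)\in M$, and the remaining maps do not move this point. Thus $\pi(O)\subset M$. Finally, if $\kappa$ is a Lipschitz constant for $\pi$, then for every $m\in M$,
$$\|x-\pi(x)\|\leq\|x-m\|+\|\pi(m)-\pi(x)\|\leq(1+\kappa)\|x-m\|\,,$$
and we take $\lambda:=1+\kappa$.
\end{proof}

\end{document}
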